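\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Prescribing the point spectrum of lattice Schr\"odinger operators
with two-valued potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inverse problem for the point spectrum of Schr\"odinger
operators on $\Z^d$ whose potential takes only the values $0$ and $\lambda$.
For every $d\ge2$ and every $\lambda>0$ we find an interval in which the
eigenvalues obey no constraint: each countable subset of the interval is
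exactly the set of eigenvalues, above a spectral gap, of such an operator. The
spectrum there is pure point and simple, and the eigenfunctions are uniformly
exponentially localized. The corresponding statement is false for $d=1$.
\end{abstract}

\section{Introduction}

We consider the tight-binding Hamiltonian of a binary alloy,
$H_S=\Delta+\lambda\chi_S$ on $\ell^2(\Z^d)$, where $S\subset\Z^d$ is the set
of sites occupied by one of the two species. If $S$ is chosen by independent
coin tosses this is the Anderson--Bernoulli model, which has dense pure point
spectrum near the spectral edge \cite{DS,LZ,LLZ}. We ask which countable sets
can occur as eigenvalues of $H_S$. In particular, do the eigenvalues carry a
trace of the fact that the potential takes two values?

If the potential may take a continuum of values, dense point spectrum can be
prescribed. Craig \cite{Cr} and P\"oschel \cite{Po} did this on the lattice, at
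large coupling and under nonresonance conditions on the eigenvalues. Naboko
\cite{Na} and Simon \cite{Si} prescribed eigenvalues embedded in the continuous
spectrum on the half-line. These constructions adjust real parameters, and a
two-valued potential has none. In one dimension, the restriction to finitely
many values is known to have strong spectral consequences \cite{Ko}. The
closest result with discrete data that we know is due to Shearer \cite{Sh}. He
used a greedy construction to make \emph{one} eigenvalue, the largest one of a
growing tree, converge to any prescribed number in a half-line.

In this article we show that for $d\ge2$ a two-valued potential can produce
infinitely many arbitrarily prescribed eigenvalues at once, with no other
spectrum nearby (Theorem~\ref{thmmain}). No arithmetic or separation condition
is imposed, and the coupling $\lambda$ is arbitrary. For example, the
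eigenvalues can be precisely the rational numbers in an interval. We know of no
earlier treatment of this problem for finitely valued potentials. The
hypothesis $d\ge2$ cannot be dropped (Theorem~\ref{thmone}).

Each eigenvalue is produced by a copy of a fixed finite cluster. It is then
moved to its target by adding single sites farther and farther away. That a
distant site moves an eigenvalue by about the square of the eigenfunction there
is also the basis of the free site method of Bourgain and Kenig \cite{BK}. Our
difficulty is that each added site pushes \emph{all} the eigenvalues up, and
none may overshoot. Separating the clusters does not solve this, since the
eigenfunctions decay at different rates and the slowest one dominates at
infinity. We use instead that the \emph{anisotropy} of the lattice Green's
function depends on the energy. With the errors suitably scaled, this gives
each eigenvalue a direction of its own, in which it can be corrected with
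negligible effect on the others (Lemma~\ref{lemtwist}). The added sites are
kept sparse, so that multiple scattering can be controlled, as is usual for
sparse potentials \cite{MV}.

We fix the setting in Section~\ref{secsetting} and state the results in
Section~\ref{secthm}. Sections~\ref{secgreen} and~\ref{seceig} contain the
estimates on Green's functions and eigenfunctions. Theorem~\ref{thmmain} and
its corollaries are proved in Section~\ref{sectune}, and Theorem~\ref{thmone}
in Section~\ref{secone}.

\textsf{Notation:} $|x|$ is the Euclidean norm and $\hat x=x/|x|$. We write
$\chi_A$ for the characteristic function of $A$, and $\norm{\cdot}$ for the
$\ell^2$ norm and the operator norm. The letters $C,c$ denote positive
constants that may change from line to line. They depend only on $d$,
$\lambda$, and the set $Q$ fixed below. We write $f\asymp g$ if
$cg\le f\le Cg$.

\section{Two-valued potentials and the free Green's function}\label{secsetting}

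Let $(\Delta\psi)(x)=\sum_{|y-x|=1}\psi(y)$, let $\lambda>0$, and set
$H_S=\Delta+\lambda\chi_S$. (Conjugation by $(-1)^{x_1+\dots+x_d}$ changes the
sign of $\Delta$, so negative $\lambda$ is covered by reflecting the energy
axis.) Except in Theorem~\ref{thmone} and its proof, $d\ge2$.

Put $E_\circ=\max\sigma(H_{\{0\}})\in[2d,2d+\lambda)$. \emph{A seed is a finite
set $Q\ni0$ such that $E_*:=\max\sigma(H_Q)>E_\circ$.} All large cubes are
seeds, and for them $E_*$ tends to $2d+\lambda$ as the side grows. We fix a
seed $Q$. By the Perron--Frobenius theorem $E_*$ is a simple isolated
eigenvalue. Its normalized eigenfunction $\varphi$ is strictly positive and
decays exponentially. Define $\gamma>0$ by
\[
E_*-10\gamma=\max\bigl(\{E_\circ\}\cup(\sigma(H_Q)\setminus\{E_*\})\bigr),
\]
and let $I=[E_*-\gamma,E_*+\gamma]$ and $\tilde I=[E_*-2\gamma,E_*+2\gamma]$.

For $E>2d$ let $G_E(x-y)$ be the kernel of $(E-\Delta)^{-1}$, and define the
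norm
\begin{equation}\label{norm}
|x|_E=\max\Bigl\{\kappa\cdot x:\ \kappa\in\R^d,\
2\sum_{i=1}^d\cosh\kappa_i\le E\Bigr\}.
\end{equation}
It is smooth in $(x,E)$ for $x\ne0$, and increasing in $E$. We use the
classical Ornstein--Zernike estimate \cite{NS}
\begin{equation}\label{OZ}
G_E(x)\asymp(1+|x|)^{-\frac{d-1}2}\,\e^{-|x|_E}
\qquad\text{for }x\in\Z^d,\ E\in\tilde I.
\end{equation}
(Let $\kappa$ be the maximizer in \eqref{norm}. Then
$\e^{\kappa\cdot x}G_E(x)$ is the expected time spent at $x$ by the random walk
that jumps by $\pm e_i$ at rates $\e^{\pm\kappa_i}$, and the drift of this walk
points along $x$. So \eqref{OZ} follows from the local limit theorem and the
usual tail bounds. These are uniform, as $\kappa$ stays in a compact set not
containing $0$.) We also have
\begin{equation}\label{detour}
|a|_E+|v-a|_E-|v|_E\ge c\,|a|\,|\hat a-\hat v|^2
\qquad\text{for }a,v\ne0,\ E\in\tilde I.
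\end{equation}
Indeed, if $\kappa$ is the maximizer for $v$, the left side is at least
$|a|_E-\kappa\cdot a$. The smooth convex body in \eqref{norm} contains a ball
of radius $c$ that touches its boundary at $\kappa$. Hence
$|a|_E\ge\kappa\cdot a+c(|a|-\hat v\cdot a)$, which gives \eqref{detour}.

The next lemma assigns a direction to each energy. It is false for $d=1$.

\begin{lemma}\label{lemtwist}
On a closed interval $J_0$ with $E_*$ in its interior there are continuous
functions $\rho\colon J_0\to[\frac12,2]$ and
$q\colon J_0\to\R^d\setminus\{0\}$ such that the unit vectors $\hat q(E)$ are
distinct and
\begin{equation}\label{twist}
|q(E)|_E=\rho(E),\qquad |q(E)|_{E'}>\rho(E')\quad\text{for }E'\ne E.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_\alpha=(\cos\alpha,\sin\alpha,0,\dots,0)$ and
$F(\alpha,E)=\log|v_\alpha|_E$. Lagrange multipliers give
\[
\partial_EF=\Bigl(2\sum_i\kappa_i\sinh\kappa_i\Bigr)^{-1},
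\]
where $\kappa$ is the maximizer for $v_\alpha$. Regard $k\sinh k$, $k\ge0$, as
a function $h$ of $\cosh k-1$. Then $h(0)=0$, and $h'=1+k\coth k$ is strictly
increasing, so $h(2u)>2h(u)$ for $u>0$. It follows that
$\partial_EF(0,E_*)\ne\partial_EF(\frac\pi4,E_*)$. Hence
$\partial_\alpha\partial_EF\ne0$ near some point $(\alpha_0,E_*)$.

Set $\alpha(E)=\alpha_0\pm(E-E_*)$, with the sign opposite to that of
$\partial_\alpha\partial_EF$, and let
\[
\log\rho(E)=\int_{E_*}^E(\partial_EF)(\alpha(u),u)\,du .
\]
The derivative of $E'\mapsto F(\alpha(E),E')-\log\rho(E')$ equals
\[
(\partial_EF)(\alpha(E),E')-(\partial_EF)(\alpha(E'),E'),
\]
which has the sign of $E'-E$ if $J_0$ is small. So this function has a strict
minimum at $E'=E$. Take $q(E)=\rho(E)v_{\alpha(E)}/|v_{\alpha(E)}|_E$.
\end{proof}

\section{Theorems and corollaries}\label{secthm}

\begin{theorem}\label{thmmain}
Let $d\ge2$, $\lambda>0$, and let $Q$ be a seed. There exists $\eta>0$ with the
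following property. For every nonempty finite or countable set
$\cE\subset J:=(E_*,E_*+\eta)$ there is a set $S\subset\Z^d$ of zero density
such that:

\textbf{(i)} $H_S$ has pure point spectrum in $(E_*-9\gamma,\infty)$. Its
eigenvalues there are exactly the elements of $\cE$, and they are simple.

\textbf{(ii)} There are centers $x_E\in\Z^d$ such that the normalized
eigenfunctions satisfy
\begin{equation}\label{ULE}
|\psi_E(x)|\le C\e^{-c|x-x_E|}\qquad\text{for all }E\in\cE,\ x\in\Z^d .
\end{equation}

If $\cE$ is infinite there are uncountably many such sets $S$.
\end{theorem}

The constants in \eqref{ULE} depend neither on $E$ nor on $\cE$. Thus the
eigenfunctions are uniformly localized in the sense of \cite{DJLS}, however
closely the eigenvalues cluster.

\begin{corollary}\label{corset}
Every nonempty compact subset of $J$ equals
$\sigma(H_S)\cap(E_*-9\gamma,\infty)$ for some $S\subset\Z^d$.
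\end{corollary}

\begin{corollary}\label{corhear}
Let $\Omega\subset\Z^d$, and suppose that $H_\Omega$ has infinitely many
distinct eigenvalues in $J$. Then there are uncountably many sets $S$ of zero
density for which $H_S$ and $H_\Omega$ have the same set of eigenvalues in $J$.
\end{corollary}

If $Q$ is a large cube, $J$ lies as close as we please to the spectral edge
$2d+\lambda$ of the Anderson--Bernoulli model. Wherever that model has dense
pure point spectrum in $J$, Corollary~\ref{corhear} applies to almost every
sample. The eigenvalues in $J$ then determine neither the configuration nor the
concentration of the alloy, among all configurations.

In one dimension the eigenvalues are constrained.

\begin{theorem}\label{thmone}
Let $d=1$, $\lambda>0$, $m>0$, and $n\ge1$. Consider the set of
$(E_1,\dots,E_n)\in\R^n$ for which some $H_S$ has all the $E_j$ as eigenvalues,
with eigenfunctions that are $O(\e^{-m|x|})$. This set has Hausdorff dimension
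at most $(2\log2)/m$. Consequently, if $E_1,E_2,\dots$ are chosen independently
and uniformly from an interval, then almost surely no $H_S$ has all of them as
eigenvalues with a common exponential decay rate.
\end{theorem}

\begin{remark}
The interval $J$ is short, and we do not prescribe the spectrum below the gap.
We also leave open whether multiplicities other than one can be prescribed.
\end{remark}

\section{Green's functions of sparse configurations}\label{secgreen}

We use the exponents
\[
\beta=1-\tfrac1{10d},\qquad\theta=\tfrac1{80d},
\qquad\text{so that}\qquad\tfrac23<\beta<1-4\theta .
\]
There are two parameters: a large length $L_0$, chosen first, and then a small
$\eta\le\min\{\frac12,\gamma\}$ with $J\subset J_0$. Each is subject to
finitely many conditions, which depend only on $d,\lambda,Q$. \emph{The
constants $C,c$ do not depend on $L_0$ or $\eta$.} We write $\Phi_E(x)$ for any
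function of the form
\[
\Phi_E(x)=C\exp\bigl(-|x|_E+C|x|^\beta\bigr),
\]
so the constants in $\Phi_E$ may also change from line to line.

Let $E_1,E_2,\dots$ be a finite or infinite sequence of distinct points of $J$.
Set $q_j=q(E_j)$ and $\rho_j=\rho(E_j)$. Let $\delta_n$ be the smallest of $1$
and the positive numbers
\[
|E_j-E_l|,\qquad|\hat q_j-\hat q_l|,\qquad
\frac{|q_j|_{E_l}}{\rho_l}-1\qquad(j\ne l,\ \ j,l\le n).
\]
We consider scales $R_j$ such that
\begin{equation}\label{scales}
R_1\ge L_0,\qquad R_j\ge R_{j-1}^2,\qquad\delta_j\ge R_j^{-\theta}.
\end{equation}
Let $x_j$ be a lattice point nearest to $R_jq_j$. Set $Q_j=x_j+Q$,
$\chi_j=\chi_{Q_j}$, $\varphi_j=\varphi(\cdot-x_j)$, and
\[
\Gamma_j=\bigl\{x_j+tq_j+w\in\Z^d:\ t\ge L_0,\ |w|\le t^{2/3}\bigr\},
\qquad D_j=Q_j\cup\Gamma_j .
\]
\emph{A potential is admissible, with $n$ seeds, if it has the form}
\[
V=\lambda\sum_{j=1}^n\chi_j+W,\qquad W=\sum_{j=1}^nW_j,
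\]
\emph{where $0\le W_j\le\lambda$ is supported in a finite set
$K_j\subset\Gamma_j$, and}
\begin{equation}\label{sep}
|y-y'|\ge|y-x_j|^{1/4}\qquad\text{for all distinct }y,y'\in K_j .
\end{equation}
We call the points of $K_j$ the \emph{tuning sites} of seed $j$. Values of $W$
strictly between $0$ and $\lambda$ will be used only for interpolation.

\begin{lemma}\label{lemgeom}
Let $j\ne l$, $m=\max\{j,l\}$, $x\in D_l$, $y\in D_j$, and
$M=\max\{|x|,|y|\}$. Then $|x_j-x_l|\asymp R_m$, $M\ge cR_m$, and
\begin{equation}\label{geom1}
|x-y|\ge c\,\delta_mM\ge cM^{1-\theta}.
\end{equation}
Moreover, $a=x-x_j$ satisfies
\begin{equation}\label{geom2}
|a|\ge cR_m^{1-\theta},\qquad|\hat a-\hat q_j|\ge c|a|^{-2\theta}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{scales}. A point $y\in D_j$ lies within
$C|y|^{2/3}$ of some $uq_j$ with $u\ge R_j$, so $M\ge cR_m$. For $u,u'\ge0$ we
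have $|uq_j-u'q_l|\ge c\delta_m\max\{u,u'\}$. Since
$\delta_mM\ge cM^{1-\theta}$, the errors $CM^{2/3}$ are negligible for large
$L_0$, and \eqref{geom1} follows. In the same way, the distance from $x$ to the
half-line $x_j+[0,\infty)q_j$ is at least $c\delta_m\max\{|x|,R_j\}$. This
quantity is bounded below by both $cR_m^{1-\theta}$ and $c\delta_m|a|$. Hence
$|a|\ge cR_m^{1-\theta}$ and
$|\hat a-\hat q_j|\ge cR_m^{-\theta}\ge c|a|^{-2\theta}$.
\end{proof}

In particular, \eqref{sep} holds for $y\in K_j$ and \emph{every} other tuning
site $y'$. Also, the seeds and the tuning sites are at mutual distances at
least $s_0=cL_0^{1/4}$.

\begin{lemma}\label{lemspec}
Let $V$ be admissible and $A\subset\{1,\dots,n\}$. Then
$H^A:=\Delta+W+\lambda\sum_{j\in A}\chi_j$ has exactly $|A|$ eigenvalues in
$I$, counted with multiplicity. The rest of its spectrum lies in
$(-\infty,E_*-9\gamma]$.
\end{lemma}

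\begin{proof}
Write the potential of $H^A$ as $\sum_{i\ge1}V_i$, with one term for each seed
and each tuning site, and put $V_0=0$. Choose a partition of unity
$\sum_{i\ge0}\xi_i^2=1$ such that $\xi_i=1$ on the support of $V_i$ for
$i\ge1$, and $\sum_i(\xi_i(x)-\xi_i(y))^2\le Cs_0^{-2}$ for neighbors $x,y$.
Then
\[
H^A=\sum_i\xi_i(\Delta+V_i)\xi_i+O(s_0^{-2})
\]
in norm. Each $\Delta+V_i$ is at most $E_*-10\gamma$, except that for a seed we
must add $10\gamma$ times a rank one projection. So for large $L_0$ we have
$H^A\le E_*+\gamma$, and $H^A\le E_*-9\gamma$ on a subspace of codimension at
most $|A|$. On the other hand, the restrictions of the $\varphi_j$, $j\in A$,
to the $\frac{s_0}4$-neighborhoods of the $Q_j$ span a space of dimension $|A|$
on which $H^A\ge E_*-\gamma$. Apply the min-max principle.
\end{proof}

For $E\in\tilde I$ let $G^W_E=(E-\Delta-W)^{-1}$. By Lemma~\ref{lemspec} with
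$A=\emptyset$, it is uniformly bounded. Its kernel is positive, increasing in
$W$, and decreasing in $E$. By \eqref{OZ} and the Combes--Thomas estimate
\cite{CT},
\begin{equation}\label{CT}
c\,\e^{-C|x-x'|}\le G_E(x-x')\le G^W_E(x,x')\le C\e^{-c|x-x'|}.
\end{equation}
The same holds with $W$ replaced by any $W'$ with $0\le W'\le W$.

\begin{lemma}\label{lemgreen}
Let $V$ be admissible, $0\le W'\le W$, and $E\in\tilde I$.

\textbf{(i)} If $W''$ is obtained from $W'$ by setting its value at one site to
zero, then $G_E^{W'}(x,x')\le C\,G_E^{W''}(x,x')$.

\textbf{(ii)} If $E'\le E$ both lie in $I$, then
$G^{W'}_{E'}(x,x')\le\e^{C(E-E')(1+|x-x'|)}G^{W'}_E(x,x')$.

\textbf{(iii)} $G^W_E(x,x')\le\Phi_E(x-x')$.
\end{lemma}

\begin{proof}
(i) Let $y$ be the site, $v=W'(y)$, and $G=G_E^{W''}$. Then
\[
G_E^{W'}(x,x')=G(x,x')+\frac{v\,G(x,y)G(y,x')}{1-vG(y,y)},\qquad
\frac1{1-vG(y,y)}=\frac{G_E^{W'}(y,y)}{G(y,y)}\le C .
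\]
Moreover $G(x,y)G(y,x')\le G(y,y)G(x,x')$, because the Green's function with a
Dirichlet condition at $y$ is nonnegative.

(ii) As a function of $E$, $G_E^{W'}(x,x')$ is the Laplace transform of the
nonnegative function $\e^{t(\Delta+W')}(x,x')$. So its logarithm is convex and
decreasing. By \eqref{CT} this logarithm is $O(1+|x-x'|)$ on $\tilde I$, hence
so is its derivative on $I$.

(iii) Let $\ell=|x-x'|$. By \eqref{CT} we may assume that $\ell$ is large. Let
$B$ be the ball of radius $C\ell$ about $x$. If this $C$ is large, the
resolvent identity and \eqref{CT} show that replacing $W$ by $W\chi_B$ changes
$G^W_E(x,x')$ by at most $C\e^{-|x-x'|_E}$.

Put $s=\ell^{1/(5d)}$. Remove from $W\chi_B$ all sites $y\in K_j$ with
$|y-x_j|\le s^4$, for all $j$. The seeds involved lie within $C\ell$ of $x$, so
there are at most $C\log\ell$ of them, by \eqref{scales} and
Lemma~\ref{lemgeom}. Thus we remove at most $Cs^{4d}\log\ell\le C\ell^\beta$
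sites. By (i) this costs a factor $\e^{C\ell^\beta}$.

The remaining potential $W'$ is supported in an $s$-separated set $K'$. Group
the repeated visits to a site in the Born series, all of whose terms are
nonnegative. With $T_y=W'(y)/(1-W'(y)G_E(0))\le C$ we get
\[
G_E^{W'}(x,x')=G_E(x-x')+\sum_{k\ge1}\sum_{y_1,\dots,y_k}
G_E(x-y_1)T_{y_1}G_E(y_1-y_2)\cdots T_{y_k}G_E(y_k-x'),
\]
where $y_i\in K'$ and $y_i\ne y_{i+1}$. Let $\eps=s^{-1/2}$. By \eqref{OZ}, for
$y\in K'$,
\[
\sum_{y'\in K'\setminus\{y\}}G_E(y-y')T_{y'}\,\e^{(1-\eps)|y-y'|_E}
\le C\eps^{-d}\e^{-c\eps s}\le\tfrac12 .
\]
The triangle inequality now gives
$G_E^{W'}(x,x')\le C\eps^{-d}\e^{-(1-\eps)|x-x'|_E}$. Since
$\eps\ell=\ell^\beta$, (iii) follows.
\end{proof}

\section{Upper and lower bounds on eigenfunctions}\label{seceig}

\emph{An admissible potential $V$ with $n$ seeds is called tuned if the
eigenvalues of $\Delta+V$ in $I$ can be labeled $\mu_1,\dots,\mu_n$, with real
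normalized eigenfunctions $\psi_j$, so that}
\begin{equation}\label{tuned}
0\le e_j:=E_j-\mu_j\le\eta\delta_n
\qquad\text{\emph{and}}\qquad\norm{\psi_j-\varphi_j}\le\tfrac14 .
\end{equation}
We call $e_j$ the \emph{error} of seed $j$. Note that
$|\mu_j-\mu_l|\ge\frac12\delta_{\max\{j,l\}}$ for $j\ne l$. In particular the
$\mu_j$ are simple.

\begin{lemma}\label{lemupper}
If $V$ is tuned, then for all $j\le n$
\begin{equation}\label{upper}
|\psi_j(x)|\le\Phi_{\mu_j}(x-x_j)\qquad\text{for all }x\in\Z^d .
\end{equation}
Moreover $\norm{\psi_j-\varphi_j}\le\frac18$, and $\psi_j\asymp1$ on $Q_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemspec}, $H^{\{m\}}$ has one eigenvalue $\nu_m$ in $I$. Let
$\phi_m$ be its positive normalized eigenfunction. Since
$\norm{(H^{\{m\}}-E_*)\varphi_m}=\norm{W\varphi_m}\le C\e^{-cs_0}$, the gap in
Lemma~\ref{lemspec} gives $\norm{\phi_m-\varphi_m}\le C\e^{-cs_0}$. So
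$\langle\psi_m,\phi_m\rangle\ge\frac12$. From
$\phi_m=\lambda G^W_{\nu_m}\chi_m\phi_m$ and \eqref{CT} we get
\[
|\mu_m-\nu_m|\,\langle\psi_m,\phi_m\rangle
\le\lambda\sum_{l\ne m}\norm{\chi_l\phi_m}\le C\e^{-cR_m}.
\]
By \eqref{scales} the right side is much smaller than $\delta_m$. Hence
\begin{equation}\label{gap1}
\dist\bigl(\mu_j,\sigma(H^{\{m\}})\bigr)\ge c\delta_m\qquad\text{for }j<m .
\end{equation}

Let $A\subset\{1,\dots,n\}$ with $\mu_j\notin\sigma(H^A)$, and put
$\chi_A'=\sum_{m\in A}\chi_m$ and $\mathcal R=(\mu_j-H^A)^{-1}$. We have
$\psi_j=\lambda\mathcal R\sum_{l\notin A}\chi_l\psi_j$ and
$\chi_A'\mathcal R=(1+\lambda\chi_A'\mathcal R)\chi_A'G^W_{\mu_j}$. With
Lemma~\ref{lemgreen}(iii) this yields
\begin{equation}\label{block}
\norm{\chi_A'\psi_j}\le(1+\norm{\mathcal R})
\sum_{m\in A}\sum_{l\notin A}\Phi_{\mu_j}(x_m-x_l).
\end{equation}
We claim that
\begin{equation}\label{onseeds}
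\norm{\chi_m\psi_j}\le\Phi_{\mu_j}(x_m-x_j)\qquad\text{for all }m,j .
\end{equation}
This is trivial for $m=j$.

For $m>j$ take $A=\{m\}$, so that $\norm{\mathcal R}\le CR_m^\theta$ by
\eqref{gap1}. There are at most $R_m$ indices $l<m$, and for them
$|x_l-x_j|\le CR_m^{1/2}$. The terms with $l>m$ add up to at most
$C\e^{-cR_m^2}$. Since $|x_m-x_j|\asymp R_m$, all these losses are absorbed in
$\Phi_{\mu_j}(x_m-x_j)$.

For $m<j$ take $A=\{1,\dots,j-1\}$. By the case just proved,
$\norm{(H^A-\mu_l)\psi_l}\le C\e^{-cR_j}$ for each $l<j$. These $j-1$ numbers
$\mu_l$ are $\frac12\delta_j$-separated. So by Lemma~\ref{lemspec} each
eigenvalue of $H^A$ in $I$ lies within $C\e^{-cR_j}$ of one of them, and
$\norm{\mathcal R}\le C/\delta_j\le CR_j^\theta$. Now \eqref{block} gives
\eqref{onseeds} as before, since the seeds in $A$ lie within $CR_j^{1/2}$ of
each other.

Next, $\psi_j=\lambda G^W_{\mu_j}\sum_m\chi_m\psi_j$. Therefore
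\[
|\psi_j(x)|\le C\sum_m\exp\bigl(-\ell_m+C\ell_m^\beta\bigr),\qquad
\ell_m=|x-x_m|_{\mu_j}+|x_m-x_j|_{\mu_j}.
\]
Here $\ell_m\ge|x-x_j|_{\mu_j}$ for all $m$, and $\ell_m\ge cR_m$ for $m\ne j$.
The second bound gives $\sum_m\e^{-\ell_m^\beta}\le C$, and the first then
gives \eqref{upper}.

Finally, \eqref{onseeds} implies
$\norm{(H^{\{j\}}-\mu_j)\psi_j}\le C\e^{-cR_j}$. Hence
$\norm{\psi_j-\phi_j}\le C\e^{-cR_j}$, and
$\norm{\psi_j-\varphi_j}\le C\e^{-cs_0}$. For large $L_0$ this is less than
both $\frac18$ and $\frac12\min_Q\varphi$.
\end{proof}

The function $\psi_j$ may change sign because of the other seeds. The next
lemma shows that it is positive in its own region $\Gamma_j$, where it is
comparable to a function that depends only on its own tuning sites.

\begin{lemma}\label{lemlower}
If $V$ is tuned, then $\psi_j(y)\asymp G^{W_j}_{\mu_j}(y,x_j)$ for all
$y\in\Gamma_j$.
\end{lemma}

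\begin{proof}
All Green's functions and norms are taken at $E=\mu_j$. Let
$f=G_E(V-W_j)\psi_j$ and $g=G_E(\cdot-x_j)$. By the resolvent identity,
\[
\psi_j=f+G^{W_j}_EW_jf,\qquad G^{W_j}_E(\cdot,x_j)=g+G^{W_j}_EW_jg .
\]
The kernel of $G_E^{W_j}$ is positive, and $W_j\ge0$ is supported in
$\Gamma_j$. So it suffices to show that $f\asymp g$ on $\Gamma_j$.

The contribution of $Q_j$ to $f$ is comparable to $g$, by
Lemma~\ref{lemupper} and \eqref{OZ}. All other contributions come from sites
$x\in D_l$ with $l\ne j$. Let $y\in\Gamma_j$, $v=y-x_j$, and $a=x-x_j$. By
\eqref{upper} and \eqref{OZ},
\[
\frac{G_E(y-x)|\psi_j(x)|}{g(y)}\le C\exp\bigl(C|a|^\beta-\mathcal D\bigr),
\qquad\mathcal D=|a|_E+|v-a|_E-|v|_E .
\]
If $|a|_E\ge2|v|_E$, then $\mathcal D\ge|a|_E$. Otherwise
$|\hat v-\hat q_j|\le C|v|^{-1/3}\le C|a|^{-1/3}$, so \eqref{geom2} gives
$|\hat a-\hat v|\ge c|a|^{-2\theta}$, and we can use \eqref{detour}. In both
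cases $\mathcal D\ge c|a|^{1-4\theta}$. Since $1-4\theta>\beta$ and
$|a|\ge cL_0^{1-\theta}$, the sum of these ratios over all $x$ tends to zero as
$L_0\to\infty$, uniformly in $y$.
\end{proof}

\section{Tuning the eigenvalues}\label{sectune}

This section contains the proofs of Theorem~\ref{thmmain} and its corollaries.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Enumerate $\cE$ as $E_1,E_2,\dots$. We construct an increasing sequence of
tuned potentials, with values in $\{0,\lambda\}$ and with all errors strictly
positive. For such a potential define $r_j$, $\tau_j$, and $U_j$ by
\[
e_j=\e^{-2\rho_jr_j},\qquad\tau_j=R_j+r_j,\qquad
U_j(y)=G^{W_j}_{E_j}(y,x_j).
\]
All the $r_j$ are large if $\eta$ is small. The function $U_j$ increases when
tuning sites are added. The equation it satisfies gives
\begin{equation}\label{harnack}
U_j(y')\ge c\,U_j(y)\qquad\text{for neighbors }y,y' .
\end{equation}

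\medskip\noindent\emph{The two operations.}
A \emph{tuning step} selects an index $j$ for which $\tau_j$ is smallest, and
adds one site $y$ to $K_j$. We show below that, for suitable constants
$b,c_1>0$, this can be done so that the new potential is tuned and:
\begin{itemize}
\item[(T1)] before the step, $cb\sqrt{e_j}\le U_j(y)\le b\sqrt{e_j}$;
\item[(T2)] $e_j$ is multiplied by a factor in $[\frac12,1-c_1]$;
\item[(T3)] each $e_l$, $l\ne j$, is multiplied by a factor in
$[1-\e^{-\sqrt{\tau_j}},1]$.
\end{itemize}
If the number of seeds is fixed, repeated tuning steps send every error to
zero. Indeed, some index is selected infinitely often, so
$\min_j\tau_j\to\infty$.

An \emph{insertion} adds the $n$th seed, as follows. First perform tuning steps
until $e_j\le\frac12\eta\delta_n$ and $e_j\le2^{-n}$ for all $j<n$. Separately,
run the construction for the one-term sequence $(E_n)$. It starts from a bare
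seed, which is tuned because $0<E_n-E_*<\eta$. Stop when its error is at most
$\frac12\eta\delta_n$. Translate the resulting finite configuration so that its
seed is $Q_n$, and add it to the existing one.

As $R_n\to\infty$, the eigenvalues in $I$ of the sum converge to those of the
two pieces. These are distinct, so the eigenfunctions converge as well. In view
of the bound $\frac18$ in Lemma~\ref{lemupper}, for all sufficiently large
$R_n$ the sum is tuned, \eqref{scales} holds, and:
\begin{itemize}
\item[(I1)] each error, including that of the new seed, is multiplied by a
factor within $2^{-n-3}$ of $1$;
\item[(I2)] after the insertion, $r_n\le R_n^{1/2}$ and $\tau_j\le R_n$ for all
$j<n$.
\end{itemize}
We insert the seeds one after another. If $\cE$ is finite, we continue with
tuning steps forever after the last insertion.

\medskip\noindent\emph{Bookkeeping.}
We justify the tuning steps by induction, so we assume (T1)--(T3) for all
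earlier steps. Call the factors in (T3) and (I1) \emph{external}. Any product
of the external factors of one seed is at most $2$. Note that a factor in
$[\frac12,2]$ changes $\tau_l$ by less than $1$. Hence, at the $k$th step for
seed $j$ after its insertion, $\tau_j\ge R_j+ck-2$. For large $L_0$ we have
\[
\sum_{j,k\ge1}\exp\bigl(-\sqrt{R_j+ck-2}\,\bigr)\le\tfrac1{10}.
\]
So any product of the external factors of one seed lies in $[\frac12,2]$.

Let $j$ be the index selected in the present step. We claim that
\begin{equation}\label{balance}
r_l\le\max\{\tau_j-R_l,\ R_l^{1/2}\}+3\qquad\text{for all }l\ne j .
\end{equation}
If $l$ has not been selected since its insertion, this follows from (I2).
Otherwise consider the last step in which $l$ was selected. If seed $j$ was
present, then $\tau_l\le\tau_j$ just before that step. Since then $\tau_l$ has
increased by at most $2$, and $\tau_j$ has decreased by at most $1$. If seed
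$j$ was inserted after that step, then $\tau_l\le R_j+1\le\tau_j+1$ by (I2).
This proves \eqref{balance}.

\medskip\noindent\emph{Choice of the site.}
Write $r=r_j$. By \eqref{OZ} and Lemma~\ref{lemgreen}(iii),
\begin{equation}\label{Uasym}
\log U_j(x_j+tq_j+w)=-\rho_jt+O(t^\beta)
\qquad\text{for }t\ge L_0,\ |w|\le t^{2/3}.
\end{equation}
Let $\omega$ be a unit vector orthogonal to $q_j$. Put $\sigma_0=C_1r^{1/4}$,
with $C_1$ a large constant. For $1\le i\le r^{1/3}$ take a nearest neighbor
lattice path that stays within bounded distance of the segment
\[
\{x_j+3i\sigma_0\omega+tq_j:\ r/2\le t\le2r\}
\]
and joins its two ends. For small $\eta$ these paths lie in $\Gamma_j$, at
mutual distances larger than $2\sigma_0$. By \eqref{Uasym}, $U_j$ is larger
than $b\sqrt{e_j}=b\e^{-\rho_jr}$ at the start of each path, and smaller at its
end. By \eqref{harnack} the $i$th path contains a site $y_i$ satisfying (T1).
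By \eqref{Uasym} again, its parameter is $t=r+O(r^\beta)$, so
\begin{equation}\label{where}
y_i=\tau_jq_j+O(\tau_j^\beta).
\end{equation}
(The constant $b$ is fixed below, independently of $L_0$ and $\eta$.)

Suppose that $y'\in K_j$ lies within $\sigma_0$ of some $y_i$, and that $y'$ is
the $k$th most recent site of $K_j$. Let $e'$ be the error of seed $j$ just
before $y'$ was added. Then $e_j\le2(1-c_1)^ke'$. By (T1) for $y'$, the
monotonicity of $U_j$, and \eqref{harnack},
\[
cb\sqrt{e'}\le U_j(y')\le\e^{C\sigma_0}b\sqrt{e_j}.
\]
Hence $k\le C\sigma_0$. Each such $y'$ is within $\sigma_0$ of at most one
path, and $C\sigma_0$ is much smaller than $r^{1/3}$. So some $y=y_i$ is at
distance larger than $\sigma_0$ from $K_j$. If $C_1$ is large, adding $y$ to
$K_j$ preserves \eqref{sep}. Thus $V_s=V+s\lambda\chi_{\{y\}}$ is admissible
for $0\le s\le1$.

\medskip\noindent\emph{Motion of the eigenvalues.}
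Suppose that $V_s$ is tuned for $0\le s\le s_*$. On this interval the
eigenvalues are simple, and
\begin{equation}\label{HF}
\frac{d}{ds}\mu_l(s)=\lambda\,\psi_l^s(y)^2\ge0 .
\end{equation}
Below, $e_l$, $r_l$, and $U_j$ denote the values at $s=0$.

We have $0\le E_j-\mu_j(s)\le e_j$, and $e_j|y-x_j|$ is small. So
Lemma~\ref{lemlower} and Lemma~\ref{lemgreen}(i),(ii) give
$\psi_j^s(y)\asymp U_j(y)$. By (T1),
\[
cb^2e_j\le\lambda\,\psi_j^s(y)^2\le Cb^2e_j .
\]
We fix $b$ so that $Cb^2=\frac12$, and set $c_1=cb^2$.

Now let $l\ne j$. Put $m=\max\{j,l\}$, $\sigma=\max\{\tau_j,R_l\}\ge R_m$, and
$N=|y-x_l|_{E_l}/\rho_l$, so that $N\le C\sigma$. By \eqref{where},
\eqref{twist}, and the definition of $\delta_m$, we have the two bounds
\[
N\ge(1+\delta_m)\tau_j-R_l-C\sigma^\beta,\qquad
N\ge c\delta_m\sigma-C\sigma^\beta .
\]
By \eqref{scales}, $\delta_m\sigma\ge\sigma^{1-\theta}$, which is much larger
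than $\sigma^\beta$ and $R_l^{1/2}$. Use both bounds if $\tau_j\ge R_l$, and
only the second if $\tau_j<R_l$. Together with \eqref{balance} this gives
\[
N\ge r_l+c\delta_m\sigma .
\]
Replacing $E_l$ by $\mu_l(s)$ in the norm changes $|y-x_l|_{E_l}$ by at most
$C\eta\delta_n\sigma\le C\eta\delta_m\sigma$, which is negligible for small
$\eta$. Therefore \eqref{upper} yields
\[
\lambda\,\psi_l^s(y)^2\le
C\exp\bigl(-2\rho_lr_l-c\delta_m\sigma+C\sigma^\beta\bigr)
\le e_l\,\e^{-\sqrt{\tau_j}} .
\]

By \eqref{HF}, on $[0,s_*]$ every error is nonincreasing and stays above half
of its initial value. Also $\norm{\psi_l^s-\varphi_l}\le\frac18$, by
Lemma~\ref{lemupper}. So $V_s$ remains tuned slightly beyond $s_*$ if $s_*<1$.
Being tuned is a closed condition in $s$, so $V_s$ is tuned on all of $[0,1]$.
Integrating \eqref{HF} gives (T2) and (T3). This completes the induction.

\medskip\noindent\emph{The limit.}
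The construction produces finite sets $S_1\subset S_2\subset\cdots$. Let $S$ be
their union. Then $H_{S_k}\to H_S$ strongly, and $\mu_j\to E_j$ for every $j$.
By \eqref{upper} we can pass to a subsequence along which each $\psi_j$
converges in $\ell^2$. The limits $\psi_{E_j}$ are orthonormal, they satisfy
$H_S\psi_{E_j}=E_j\psi_{E_j}$, and \eqref{ULE} holds with $x_{E_j}=x_j$.

By Lemma~\ref{lemspec} and strong convergence, $H_S$ has no spectrum in
$(E_*-9\gamma,E_*-\gamma)$. Let $F$ be a continuous function equal to $0$ on
$(-\infty,E_*-9\gamma]$ and to $1$ on $[E_*-\gamma,\infty)$. Then $P=F(H_S)$ is
the spectral projection of $H_S$ for $(E_*-9\gamma,\infty)$. For each
$x\in\Z^d$,
\[
P(x,x)=\lim_kF(H_{S_k})(x,x)=\lim_k\sum_j\psi_j(x)^2=\sum_j\psi_{E_j}(x)^2 .
\]
The last equality holds by dominated convergence, because
$\sum_j\e^{-c|x-x_j|}<\infty$. Hence the nonnegative operator
$P-\sum_j\langle\psi_{E_j},\cdot\,\rangle\psi_{E_j}$ has zero diagonal, so it
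vanishes. This proves (i) and (ii).

The ball of radius $L$ about the origin meets at most $C\log L$ of the sets
$D_j$. Each of them has at most $CL^{1+2(d-1)/3}$ points in this ball. Since
$d\ge2$, $S$ has zero density.

Finally, at each insertion we may use either $R_n$ or $2R_n$, if $R_n$ is large
enough. A seed has at least two points, while the tuning sites are
$s_0$-isolated, so the positions of the seeds can be read off from $S$. For
infinite $\cE$ we thus obtain uncountably many different sets.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corset} and~\ref{corhear}]
For Corollary~\ref{corset}, apply Theorem~\ref{thmmain} to a countable dense
subset of the compact set. For Corollary~\ref{corhear}, apply it to the set of
eigenvalues of $H_\Omega$ in $J$, which is countable.
\end{proof}

\section{The obstruction in one dimension}\label{secone}

\begin{proof}[Proof of Theorem~\ref{thmone}]
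For $A\in\mathbb N$, let $X_A$ be the set of those tuples for which the
normalized eigenfunctions are bounded by $A\e^{-m|x|}$. Restrict these
eigenfunctions to $[-L,L]$, with $L$ large. This shows that each $E_j$ lies
within $C_{A,m}\e^{-mL}$ of an eigenvalue of the restriction of $H_S$ to
$[-L,L]$. There are $2^{2L+1}$ possible restrictions, each with $2L+1$
eigenvalues. So $X_A$ is covered by $2^{2L+1}(2L+1)^n$ cubes of side
$2C_{A,m}\e^{-mL}$, and its Hausdorff dimension is at most $(2\log2)/m$. Taking
the union over $A$ proves the first assertion.

In particular the set has Lebesgue measure zero if $n>(2\log2)/m$. The second
assertion follows by taking the union over $m=1,\frac12,\frac13,\dots$.
\end{proof}

\end{document}
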